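\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\MH{\operatorname{MH}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\e{\mathbf e}
\def\i{\mathbf i}

\begin{document}

\title{Existence of Hadamard matrices modulo an arbitrary integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every modulus $m$, an $n\times n$ matrix $H$ with
entries $\pm1$ and
$$
HH^T\equiv nI\pmod m
$$
exists for all sufficiently large $n$ that satisfy three simple necessary
conditions. In particular, the Hadamard conjecture holds modulo every
integer, with at most finitely many exceptional orders for each modulus.
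The case of an odd prime modulus settles a conjecture of Kuperberg. If $m$
is a prime power, or is not divisible by~$4$, then $n\ge m^C$ is
sufficiently large, where $C$ is an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

The binomial double sums evaluated by Krattenthaler and Schneider
\cite{KS} originate in the lower bounds of Brent, Osborn and Smith
\cite{BOS} for the maximal determinant of a matrix with entries $\pm1$.
These bounds are governed by the distance from the order of the matrix to
the nearest smaller order of a Hadamard matrix. The question behind them is
therefore the Hadamard conjecture, which predicts that
\begin{equation}\label{eq:Had}
HH^T=nI
\end{equation}
has a solution $H\in\{\pm1\}^{n\times n}$ whenever $4$ divides~$n$. (See
\cite{EKLO} for a recent survey.) The first thing to ask about a
Diophantine system such as \eqref{eq:Had} is whether it can be solved
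modulo every integer. Accordingly, Marrero and Butson \cite{MB} studied
matrices $H\in\{\pm1\}^{n\times n}$ with
\begin{equation}\label{eq:MH}
HH^T\equiv nI\pmod m.
\end{equation}
Such a matrix is called an {\it $m$-modular Hadamard matrix} of order~$n$,
or an $\MH(n,m)$ for short. For $m>n$ it is a genuine Hadamard matrix.

The existence problem for \eqref{eq:MH} has so far been attacked one
modulus at a time. Marrero and Butson treated $m=2,3,4,6$. Eliahou and
Kervaire \cite{EK1,EK2} constructed an $\MH(n,m)$ for all multiples $n$
of~$4$ when $m=12$ and when $m=32$. For $m=64$ there are partial results,
notably Eliahou's matrix of order $668$ \cite{El}; see also \cite{Ku}. Lee
and Sz\"oll\H osi \cite{LS} solved the case $m=5$. Kuperberg \cite{Kup}
solved the cases $m=7$ and $m=11$ up to finitely many orders. She
conjectured that the known necessary condition is sufficient, up to
finitely many orders, for every odd prime, and she obtained conditional
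results for primes having $2$ as a primitive root.

In this paper we determine the large orders of $m$-modular Hadamard
matrices for all $m$ at once. Let us call $n$ {\it admissible} for $m$ if
\begin{enumerate}
\item[(A1)] $\gcd(m,4)$ divides $n$;
\item[(A2)] if $n$ is odd, then $n$ is a square modulo $m$;
\item[(A3)] if $n\equiv2\pmod4$, then $n$ is a sum of two squares
modulo~$m$.
\end{enumerate}
Here $0$ counts as a square. Multiples of $4$ are admissible for
every~$m$. We prove (see Theorem~\ref{thm:all} in Section~\ref{sec:thm})
that, for every $m$ and all sufficiently large~$n$,
$$
\text{\it an $\MH(n,m)$ exists if and only if $n$ is admissible for $m$.}
$$
For an odd prime $m$, the conditions say that $n$ is even or a square
modulo~$m$, and the statement is Kuperberg's conjecture. We show
furthermore (see Theorem~\ref{thm:poly}) that the threshold is polynomial
in $m$ for a class of moduli that includes all prime powers. Thus, for
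each multiple $n$ of~$4$, the system \eqref{eq:Had} can be solved modulo
any prescribed prime power up to $n^{1/C}$.

The proofs rest on two {\it fundamental\/} constructions, given in
Section~\ref{sec:fund}. The first one (Lemma~\ref{lem:infl}) enlarges a
modular Hadamard matrix around a copy of a weighing matrix inside it.
Since a large Hadamard matrix contains every small sign pattern, this
reduces the problem to finding one suitable matrix in each residue class.
The second one (Lemma~\ref{lem:local}) supplies these matrices. It uses
projective spaces to imitate the idempotents of the ring $\Z/m\Z$ by
$0$--$1$ matrices. As a result, each variable of an orthogonal design can
be switched on or off independently at each prime factor of~$m$. The
ingredients for both constructions are collected in
Section~\ref{sec:aux} and are put together in Section~\ref{sec:main}.

The closest precedent for Lemma~\ref{lem:infl} that we know of is the
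direct sum of modular symmetric designs in \cite{LS,Kup}. Substituting the
all-ones matrix $J$ and the matrix $J-2I$ into orthogonal designs, of
which Lemma~\ref{lem:local} is a refinement, is a device from Seberry's
asymptotic existence theorem \cite{Se}. We stress that the Hadamard
conjecture itself is not proved here: it concerns the range $n<m$, whereas
our constructions need $n$ to be large compared with~$m$. A different
approximation, with exact orthogonality of only $n-O(n^{3/4})$ rows, has
recently been obtained in \cite{Asy}.

\section{The fundamental lemmas}
\label{sec:fund}

We first fix some terminology. A {\it sign matrix} has entries $\pm1$. We
write $\e$ for an all-ones column vector, and $J=\e\e^T$. A {\it weighing
matrix} $W(K,w)$ is a $K\times K$ matrix $D$ with entries $0,\pm1$ and
$DD^T=wI$. We say that a sign matrix $H$ {\it contains} a matrix $D$ if,
after a permutation of its rows and of its columns, $H$ has a submatrix
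that agrees with $D$ at all non-zero entries of~$D$.

A sign matrix $Z$ of order $v$ with top left entry $1$ will be called a
{\it $u$-block modulo~$m$} if
\begin{equation}\label{eq:block}
v\equiv1,\qquad Z\e\equiv\e,\qquad ZZ^T\equiv u(I-J)+J\pmod m.
\end{equation}

A {\it full orthogonal design} of order $K$ with weights
$u_1,\dots,u_\ell$ is a family of weighing matrices $X_1,\dots,X_\ell$,
where $X_i$ is a $W(K,u_i)$, such that exactly one of them is non-zero in
each position, and
$$
X_iX_j^T+X_jX_i^T=0\qquad\text{for } i\ne j.
$$
In this situation $u_1+\dots+u_\ell=K$, and $X_1+\dots+X_\ell$ is a
Hadamard matrix.

\begin{lemma}\label{lem:infl}
Let $H$ be an $\MH(n,m)$ that contains a $W(K,w)$, and let $Z$ be a
$u$-block modulo $m$ of order~$v$. If $uw\equiv n\pmod m$, then there is
an $\MH(n+K(v-1),m)$ that contains~$H$.
\end{lemma}

\begin{lemma}\label{lem:local}
Let $X_1,\dots,X_\ell$ be a full orthogonal design of order $K$ with
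weights $u_1,\dots,u_\ell$, and let $n$ and $M=\prod_pp^{k_p}\ge2$ be
integers. Suppose that, for each prime $p\mid M$, there are a set
$S_p\subseteq\{1,\dots,\ell\}$ and an integer $t_p$ with
\begin{equation}\label{eq:local}
Kt_p\equiv4\sum_{i\in S_p}u_i\equiv n\pmod{p^{k_p}}.
\end{equation}
Then there is an $\MH(n_0,M)$ with $n_0\equiv n\pmod M$ that contains the
Hadamard matrix $X_1+\dots+X_\ell$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:infl}]
Let $D$ be the weighing matrix. We may assume that
$H=\left(\begin{smallmatrix}S&X\\Y&T\end{smallmatrix}\right)$, where the
$K\times K$ matrix $S$ agrees with $D$ at the non-zero entries of~$D$.
With $J$ and $\e$ of size~$v$, put
$$
H'=\begin{pmatrix}
S\otimes J+D\otimes(Z-J)&X\otimes\e\\
Y\otimes\e^T&T
\end{pmatrix}.
$$
The $v\times v$ block of $H'$ that replaces $S_{ij}$ is $S_{ij}J$ if
$D_{ij}=0$, and $S_{ij}Z$ otherwise. Hence $H'$ is a sign matrix of order
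$n+K(v-1)\equiv n\pmod m$. If we keep only the first of each group of $v$
rows or columns, then we recover~$H$.

By \eqref{eq:block} we have, modulo $m$,
$$
J\e\equiv\e,\quad J^2\equiv J,\quad (Z-J)\e\equiv0,\quad (Z-J)J\equiv0,
\quad (Z-J)(Z-J)^T\equiv u(I-J).
$$
Thus the upper left part of $H'H'^T$ is congruent to
$$
(SS^T+XX^T)\otimes J+uDD^T\otimes(I-J)
\equiv nI\otimes J+nI\otimes(I-J)=nI.
$$
The upper right part is congruent to $(SY^T+XT^T)\otimes\e\equiv0$, and
the lower right part equals $vYY^T+TT^T\equiv nI$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For a prime $p\mid M$, let $\varepsilon_p$ be the idempotent of $\Z/M\Z$
that is $0$ modulo $p^{k_p}$ and $1$ modulo $M/p^{k_p}$. By Euler's
theorem, there is a power $Q>1$ of $p$ with
$Q\equiv\varepsilon_p\pmod M$. Let $\Omega_p$ be the symmetric $0$--$1$
matrix indexed by the points of the projective space of dimension $M$ over
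$\F_Q$, with entry $1$ in position $(x,y)$ if and only if
$x_0y_0+\dots+x_My_M\ne0$. Its order is $1+Q+\dots+Q^M$, each row has
$Q^M$ ones, and two different rows have $Q^M-Q^{M-1}$ ones in common.
Consequently, the order of $\Omega_p$ is congruent to
$1+M\varepsilon_p\equiv1$, and
\begin{equation}\label{eq:Omega}
\Omega_p^2\equiv\varepsilon_pI,\qquad
\Omega_p\e\equiv\varepsilon_p\e\pmod M.
\end{equation}

Choose $s\ge2$ with $s\equiv t_p\pmod{p^{k_p}}$ for all $p\mid M$. For
$i=1,\dots,\ell$, define
$$
A_i=I_s\otimes\bigotimes_{p\mid M}A_{i,p},
\qquad\text{where }
A_{i,p}=\begin{cases}
I,&\text{if }i\in S_p,\\
\Omega_p,&\text{if }i\notin S_p,
\end{cases}
$$
the identity matrix having the same order as $\Omega_p$. The $A_i$ are
symmetric $0$--$1$ matrices of a common order $t\equiv s\pmod M$. They
commute with each other and, since they have constant row sums, also
with~$J$. By \eqref{eq:Omega}, we have $A_i^2\equiv\eta_iI$ and
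$A_i\e\equiv\eta_i\e\pmod M$, where $\eta_i$ is the product of the
$\varepsilon_p$ with $i\notin S_p$. Modulo $p^{k_p}$, this product is $1$
if $i\in S_p$ and $0$ otherwise. Therefore \eqref{eq:local} says that
\begin{equation}\label{eq:global}
Kt\equiv4\sum_{i=1}^\ell u_i\eta_i\equiv n\pmod M.
\end{equation}

Now let $B_i=J-2A_i$ and $H=\sum_iX_i\otimes B_i$. This is a sign matrix
of order $n_0=Kt$. As the $B_i$ are symmetric and commute, the mixed terms
in $HH^T$ cancel, and we obtain
$$
HH^T=I\otimes\sum_{i=1}^\ell u_iB_i^2
\equiv I\otimes\sum_{i=1}^\ell u_i\big((t-4\eta_i)J+4\eta_iI\big)
\equiv nI\pmod M,
$$
by \eqref{eq:global}. Finally, because $s\ge2$, there is a position in
which all $A_i$ vanish. Selecting this position in each $t\times t$ block
of $H$, we get the submatrix $X_1+\dots+X_\ell$.
\end{proof}

\section{Some auxiliary results}
\label{sec:aux}

In this section we provide the blocks, weighing matrices and orthogonal
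designs that will be fed into Lemmas~\ref{lem:infl} and~\ref{lem:local}.
Apart from Lemma~\ref{lem:blocks}, these are classical constructions or
variants of them. We include proofs because we need the precise
parameters.

Let $q$ be a prime with $q\equiv3\pmod4$ or $q\equiv5\pmod8$. Let $\chi$
be the quadratic character of $\F_q$ in the first case, and a character of
order $4$ in the second, with $\chi(0)=0$. In both cases $\chi(-1)=-1$.
The Paley matrix $\Gamma_q=(\chi(a-b))_{a,b\in\F_q}$ satisfies
\begin{equation}\label{eq:Paley}
\Gamma_q^T=-\Gamma_q,\qquad \Gamma_qJ=J\Gamma_q=0,\qquad
\Gamma_q\Gamma_q^*=qI-J,
\end{equation}
where $*$ denotes the conjugate transpose. For $q\equiv3\pmod4$ it is
real, and it gives rise to a Hadamard matrix of order $q+1$ \cite{Pa}.

\begin{lemma}\label{lem:blocks}
\leavevmode
\begin{enumerate}
\item For every positive $v\equiv1\pmod m$, there is a $4$-block modulo
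$m$ of order~$v$.
\item If $x,y\equiv3\pmod4$ are primes with $xy\equiv1\pmod m$, then there
is an $(x+1)$-block modulo $m$ of order~$xy$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $Z=2I-J$, so that $Z\e=(2-v)\e$ and $ZZ^T=4I+(v-4)J$. For
(2), take
$$
Z=I_y\otimes(\Gamma_x+I_x)+\Gamma_y\otimes J_x.
$$
This is a sign matrix with ones on the diagonal. By \eqref{eq:Paley}, we
have $Z\e=\e$ and
$$
ZZ^T=I_y\otimes\big((x+1)I_x-J_x\big)+(yI_y-J_y)\otimes xJ_x
\equiv(x+1)I-xJ\pmod m,
$$
as required.
\end{proof}

The next lemma belongs to the theory of weighing matrices as presented in
\cite{GS}.

\begin{lemma}\label{lem:weigh}
Let $w\ge1$ be a sum of $d$ squares, where $d\in\{1,2,4\}$. Then there are
a $W(K_1,w)$ and a $W(K_2,w)$ with $\gcd(K_1,K_2)=d$ and
$K_1,K_2\le4w^6$.
\end{lemma}

\begin{proof}
For each prime $p$ there is a circulant $W(p^2+p+1,p^2)$, by \cite{SW}.
Reversing the order of its columns makes it symmetric. Taking Kronecker
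products, we get, for each $a\ge1$, a symmetric weighing matrix of weight
$a^2$ and of odd order at most~$a^3$. For $a=0$ we use the zero matrix of
order~$1$.

Write $w=a_1^2+\dots+a_d^2$, and let the matrices for $a_1,\dots,a_d$ act
on different factors of a Kronecker product. This gives commuting
symmetric weighing matrices $A_1,\dots,A_d$, of weights
$a_1^2,\dots,a_d^2$ and of a common odd order $k\le w^6$. Then
$$
A_1,\qquad
\begin{pmatrix}A_1&A_2\\-A_2&A_1\end{pmatrix},\qquad\text{or}\qquad
\begin{pmatrix}
A_1&A_2&A_3&A_4\\-A_2&A_1&-A_4&A_3\\-A_3&A_4&A_1&-A_2\\-A_4&-A_3&A_2&A_1
\end{pmatrix},
$$
respectively, is a $W(dk,w)$. We put $K_1=dk$.

If $C$ is a skew-symmetric $W(K,z)$ and $\delta\in\{0,1\}$, then
$\left(\begin{smallmatrix}C&C+\delta I\\C-\delta I&-C
\end{smallmatrix}\right)$ is a skew-symmetric $W(2K,2z+\delta)$. Starting
with $C=(0)$, we obtain a $W(2^t,w)$ whenever $2^t>w$. We let $K_2$ be the
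least such power of $2$ that is at least~$4$.
\end{proof}

Part (1) of the following lemma uses the rank-one blocks of Kharaghani
\cite{Kh}. Part (2) expresses the well-known quasi-randomness of Hadamard
matrices.

\begin{lemma}\label{lem:contain}
Let $S$ be a sign matrix of order~$K$.
\begin{enumerate}
\item If $2^a\ge K$, then some Hadamard matrix of order $4^a$
contains~$S$.
\item Every Hadamard matrix of order $N\ge2^{3K+2}$ contains~$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Enlarging $S$, we may assume that $K=2^a$. Let $h_1,\dots,h_K$ be the
rows of a Hadamard matrix whose first column is~$\e$. Form the block
matrix with $(i,j)$-block $S_{ij}h_j^Th_i$. The product of its $i$-th
block row with the transpose of its $i'$-th block row is
$$
(h_ih_{i'}^T)\sum_jS_{ij}S_{i'j}\,h_j^Th_j=\delta_{ii'}K^2I.
$$
So it is a Hadamard matrix, and the top left entries of its blocks
form~$S$.

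(2) Let $(H_{rc})$ be the Hadamard matrix. Choose row indices
$r_1,\dots,r_K$ independently and uniformly at random. For non-empty
$L\subseteq\{1,\dots,K\}$, put $F_L=\sum_c\prod_{i\in L}H_{r_ic}$. Since
the columns are orthogonal, the expectation of $F_L^2$ is
$$
\sum_{c,c'}\Big(\frac1N\sum_rH_{rc}H_{rc'}\Big)^{|L|}=N.
$$
Hence the rows can be chosen so that
$|F_L|\le(2^KN)^{1/2}\le2^{-K-1}N$ for all~$L$. The number of columns
that show a given pattern $(\sigma_1,\dots,\sigma_K)$ in these rows is
then
$$
\sum_c\prod_{i=1}^K\frac{1+\sigma_iH_{r_ic}}2
\ge2^{-K}N-2^{-K-1}N\ge K.
$$
Thus every pattern occurs at least $K$ times. In particular, the $r_i$ are
distinct, and we can select distinct columns that form~$S$.
\end{proof}

The recursion in our last lemma is of the kind used to construct Hadamard
matrices of order $q^r(q+1)$; cf.\ \cite{Sc,GS}.

\begin{lemma}\label{lem:OD}
Let $q$ be a prime with $q\equiv3\pmod4$ or $q\equiv5\pmod8$, and let
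$r\ge0$. Then there is a full orthogonal design of order $2q^r(q+1)$ with
weights $q^r,q^r,q^{r+1},q^{r+1}$.
\end{lemma}

\begin{proof}
We write $\i$ for $\sqrt{-1}$. We claim that there are matrices $X,Y$ of
order $q^r(q+1)$ with entries $0,\pm1,\pm\i$, exactly one of them being
non-zero in each position, such that
\begin{equation}\label{eq:pair}
XX^*=q^rI,\qquad YY^*=q^{r+1}I,\qquad XY^T+YX^T=0.
\end{equation}
For $r=0$, take $X=I$ and
$Y=\left(\begin{smallmatrix}0&\e^T\\-\e&\Gamma_q\end{smallmatrix}\right)$.
To pass from $r$ to $r+1$, put
$$
X'=Y\otimes I_q,\qquad Y'=Y\otimes\Gamma_q+X\otimes J_q.
$$
The supports are again complementary, and $X'X'^*=q^{r+1}I$. By
\eqref{eq:Paley} and \eqref{eq:pair},
\begin{align*}
Y'Y'^*&=q^{r+1}I\otimes(qI-J)+q^rI\otimes qJ=q^{r+2}I,\\
X'Y'^T+Y'X'^T&=YY^T\otimes(\Gamma_q^T+\Gamma_q)+(YX^T+XY^T)\otimes J=0.
\end{align*}
This proves the claim.

For $\alpha=a+b\i$ and $\beta=c+d\i$ with $a,b,c,d$ real, consider the
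real-linear map $z\mapsto\alpha Xz+\beta Y\bar z$. In terms of real and
imaginary parts, each entry of its matrix is one of
$\pm a,\pm b,\pm c,\pm d$. We write this matrix as
$T=aX_1+bX_2+cX_3+dX_4$. The transpose $T^T$ represents the map
$z\mapsto\bar\alpha X^*z+\beta Y^T\bar z$, so that $TT^T$ represents
$$
z\mapsto|\alpha|^2XX^*z+|\beta|^2YY^*z+\alpha\beta(XY^T+YX^T)\bar z.
$$
By \eqref{eq:pair}, we get
$TT^T=\big(q^r(a^2+b^2)+q^{r+1}(c^2+d^2)\big)I$. Comparison of
coefficients shows that $X_1,\dots,X_4$ is the desired design.
\end{proof}

\section{Main results}
\label{sec:main}

This section contains the three propositions on which the classification
is based. Proposition~\ref{prop:nec} shows that admissibility is
necessary. Proposition~\ref{prop:prog} turns a single matrix into matrices
of all large orders in a residue class, and Proposition~\ref{prop:start}
provides such a matrix for every class of multiples of~$4$.

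Condition (A1), and condition (A2) for $n$ coprime to~$m$, are well known
(cf.\ \cite{EK2,LS}). The proof of the remaining ones is the usual
argument of Bruck--Ryser type.

\begin{proposition}\label{prop:nec}
If $n\ge3$ and an $\MH(n,m)$ exists, then $n$ is admissible for~$m$.
\end{proposition}

\begin{proof}
Let $H$ be the matrix. The inner product of two rows has the parity
of~$n$. So $n$ is even if $m$ is even. If $4\mid m$ and $x,y,z$ are three
rows, then $\langle x+y,x+z\rangle$ is divisible by $4$ and congruent to
$n$ modulo~$4$. This gives (A1).

For (A2) and (A3) we may assume that $4\nmid n$, and hence that
$4\nmid m$. By the Chinese remainder theorem, it suffices to verify them
modulo each prime power $p^k$ that exactly divides~$m$. Nothing is to be
shown if $p^k\mid n$, which includes the case $p=2$. Otherwise $p$ is odd,
and $HH^T=n(I+pY)$ with a symmetric matrix $Y$ over the $p$-adic
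integers~$\Z_p$. The binomial series gives an invertible symmetric matrix
$R$ over $\Z_p$ with $R^2=I+pY$, and then $(R^{-1}H)(R^{-1}H)^T=nI$. Thus
the forms $\sum x_i^2$ and $n\sum x_i^2$ in $n$ variables are equivalent
over~$\Q_p$.

If $n$ is odd, then comparison of determinants shows that $n$ is a square
in $\Q_p$, and so in~$\Z_p$. If $n\equiv2\pmod4$, then $\binom n2$ is odd,
and comparison of Hasse invariants (see \cite[Ch.~IV]{Ser}) gives
$(n,-1)_p=(n,n)_p=1$. This means that $p\equiv1\pmod4$ or that the
$p$-adic valuation of $n$ is even. In both cases $n$ is a sum of two
squares in~$\Z_p$.
\end{proof}

\begin{proposition}\label{prop:prog}
Suppose that some $\MH(n_0,m)$ contains a $W(K_1,w)$ and a $W(K_2,w)$,
where $4w\equiv n_0\pmod m$. Let $d=\gcd(K_1,K_2)$. Then an $\MH(n,m)$
exists for all $n\ge n_0+K_1K_2m$ with $n\equiv n_0\pmod{dm}$.
\end{proposition}

\begin{proof}
The integer $(n-n_0)/m$ is a multiple of $d$ and is at least $K_1K_2$.
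Hence it equals $j_1K_1+j_2K_2$ for some $j_1,j_2\ge0$. We apply
Lemma~\ref{lem:infl} to the first weighing matrix and the $4$-block of
order $1+j_1m$ from Lemma~\ref{lem:blocks}(1). The resulting matrix
contains the original one, and therefore the second weighing matrix. A
second application, with the $4$-block of order $1+j_2m$, produces the
order~$n$.
\end{proof}

\begin{proposition}\label{prop:start}
Let $M$ be a positive multiple of $8$, and let $w$ and $N$ be positive
integers. Then there is an $\MH(n_0,M)$ with $n_0\equiv4w\pmod M$ that
contains a Hadamard matrix of order at least~$N$.
\end{proposition}

\begin{proof}
Write $M=\prod_pp^{k_p}$. We shall apply Lemma~\ref{lem:local}, with
$n=4w$, to the design of Lemma~\ref{lem:OD}, whose order is
$K=2q^r(q+1)$. We have to choose $r$ and the class of $q$ modulo~$M$, and,
for each $p\mid M$, a sum $U_p$ of some of the four weights, in such a way
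that
\begin{equation}\label{eq:Up}
U_p\equiv w\pmod{p^{k_p}}
\end{equation}
and $Kt_p\equiv4U_p\pmod{p^{k_p}}$ has a solution~$t_p$. If
$U_p=q^r(q+1)$, then $t_p=2$ is such a solution.

\medskip
\noindent{\sc Step 1.} We start with $p=2$. If $4\mid w$, then we take
$r=0$, $q\equiv w-1\pmod{2^{k_2}}$, and $U_2=1+q$. Here
$q\equiv3\pmod4$.

If $4\nmid w$, then we take $q\equiv5\pmod{2^{k_2}}$. In this case $K/4$
is odd, so that $t_2$ exists for any choice of~$U_2$. Among the available
sums are
$$
q^r,\quad q^r(2+q),\quad 2q^r,\quad q^r(1+q),
$$
which are congruent to $5^r$, $7\cdot5^r$, $2\cdot5^r$ and $6\cdot5^r$,
respectively. The powers of $5$ run through all classes modulo $2^{k_2}$
that are $1$ modulo~$4$. Hence one of these sums satisfies \eqref{eq:Up}
for all $r$ in a certain class modulo $2^{k_2}$.

Let $f$ be the odd one of the two numbers $r$ and $r+1$. We may assume
that $f$ is coprime to $\varphi(M)$. Indeed, $f=1$ in the first case,
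while in the second case we can choose $r$ in its class so that $f$ is $1$
modulo the odd part of $\varphi(M)$.

\medskip
\noindent{\sc Step 2.} Let $p$ be odd and $p\mid w$. Modulo $p$, the
polynomial $x^r(x+1)-w$ has the simple root $-1$. By Hensel's lemma, we
can prescribe a unit $q$ modulo $p^{k_p}$ for which $U_p=q^r(q+1)$
satisfies \eqref{eq:Up}.

\medskip
\noindent{\sc Step 3.} Let $p$ be odd and $p\nmid w$. Choose $c\in\{1,2\}$
with $w\not\equiv-c\pmod p$. Since two of the weights are equal to $q^f$,
we may take $U_p=cq^f$. As $f$ is coprime to $\varphi(M)$, we can
prescribe a unit $q$ modulo $p^{k_p}$ such that \eqref{eq:Up} holds.
Because $f$ is odd, the choice of $c$ implies that $q\not\equiv-1\pmod p$.
Thus $K$ is a unit modulo~$p$, and $t_p$ exists.

\medskip
Altogether, we have prescribed for $q$ a class of units modulo $M$, which
is $3$ modulo $4$ or $5$ modulo~$8$. By Dirichlet's theorem it contains a
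prime $q\ge N$. Lemmas~\ref{lem:OD} and~\ref{lem:local} now give the
assertion.
\end{proof}

\section{Existence theorems for modular Hadamard matrices}
\label{sec:thm}

We now draw the conclusions. We state the general classification first,
and then its quantitative version.

\begin{theorem}\label{thm:all}
For every $m\ge2$ there is an $N(m)$ such that, for $n\ge N(m)$, an
$\MH(n,m)$ exists if and only if $n$ is admissible for~$m$. In particular,
an $\MH(n,m)$ exists for every sufficiently large multiple $n$ of~$4$.
\end{theorem}

\begin{theorem}\label{thm:poly}
There is an absolute constant $C$ with the following property. Let
$m\ge2$, and let $n\ge m^C$ be admissible for~$m$. If $4\nmid m$, or if
$\gcd(n-1,m)=1$, then an $\MH(n,m)$ exists. In particular, one may take
$N(m)=m^C$ for all prime powers~$m$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We use Linnik's theorem \cite{Li}: there is an absolute constant $L$ such
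that each class of units modulo $k\ge2$ contains a prime that is at
most~$k^L$. All primes below are chosen according to this theorem. It is
then visible at each step that the parameters of the construction are
bounded by a fixed power of~$m$.

\medskip
\noindent{\sc Case 1: $4\nmid m$.} If $m$ is even, then so is $n$, and
\eqref{eq:MH} holds automatically modulo~$2$. We may therefore assume that
$m\ge3$ is odd. Put $d=\gcd(n,4)$. By (A2), (A3), or Lagrange's four
squares theorem, respectively, there is a sum $w$ of $d$ squares with
$1\le w\le2m^2$ and $4w\equiv n\pmod m$. Let $D_1$ and $D_2$ be the
weighing matrices of orders $K_1$ and $K_2$ given by
Lemma~\ref{lem:weigh}.

By Lemma~\ref{lem:contain}(1), some Hadamard matrix of order
$4^a<4(K_1+K_2)^2$ contains both $D_1$ and $D_2$. After taking, if
necessary, its Kronecker product with a Hadamard matrix of order~$2$, we
may assume that its order $h$ satisfies $n\not\equiv2h\pmod3$. Then there
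is an integer $y$ such that
$$
y\not\equiv0,\qquad y\not\equiv1,\qquad hy\not\equiv n\pmod p
$$
for all primes $p\mid m$. Indeed, at most three classes modulo $p$ are
excluded, and for $p=3$ the class $y\equiv2$ is allowed. Hence we can
choose primes $q_1,q_2\equiv3\pmod4$ with
$$
q_1\equiv y-1,\qquad q_2\equiv n(hy)^{-1}-1\pmod m.
$$
The Kronecker product with Paley's matrices is a Hadamard matrix of order
$n_0=h(q_1+1)(q_2+1)$ that contains $D_1$ and~$D_2$. We have
$n_0\equiv n\pmod m$. Since $d$ divides both $n_0$ and $n$, and $m$ is
odd, we even have $n_0\equiv n\pmod{dm}$. By Proposition~\ref{prop:prog},
an $\MH(n,m)$ exists as soon as $n\ge n_0+K_1K_2m$.

\medskip
\noindent{\sc Case 2: $4\mid m$ and $\gcd(n-1,m)=1$.} Here $4\mid n$ by
(A1). Choose a prime $x\equiv n-1\pmod m$ and a prime $y$ with
$xy\equiv1+m\pmod{m^2}$. Write $xy=1+m\ell$. Then $\ell$ is odd and
coprime to $m$ and~$x$. So we can choose a prime $y'$ with
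$$
xy'\equiv1\pmod m,\qquad xy'\equiv-1\pmod\ell.
$$
Writing $xy'=1+m\ell'$, we have $m\ell'\equiv-2\pmod\ell$, and thus
$\gcd(\ell,\ell')=1$.

The primes $x,y,y'$ are all $3$ modulo~$4$. Hence
Lemma~\ref{lem:blocks}(2) provides $(x+1)$-blocks modulo $m$ of orders
$1+m\ell$ and $1+m\ell'$. Start with a Hadamard matrix of order
$x+1\equiv n\pmod m$, and apply Lemma~\ref{lem:infl} repeatedly, using the
weighing matrix $(1)$ and either of the two blocks. This yields
$m$-modular Hadamard matrices of all orders $x+1+m(j\ell+j'\ell')$ with
$j,j'\ge0$. These orders include $n$ as soon as $n\ge x+1+m\ell\ell'$.

\medskip
Finally, if $m\ge4$ is a power of $2$, then every admissible $n$ falls
under Case~2. All other prime powers fall under Case~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Necessity is Proposition~\ref{prop:nec}. For sufficiency we may assume
that $4\mid m$, by Theorem~\ref{thm:poly}. The admissible orders are then
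the multiples of $4$, and they form the $m$ classes
$$
n\equiv4w\pmod{4m},\qquad w=1,\dots,m.
$$
Fix $w$. Since it is a sum of four squares, Lemma~\ref{lem:weigh} gives a
$W(K_1,w)$ and a $W(K_2,w)$ with $\gcd(K_1,K_2)=4$. By
Proposition~\ref{prop:start} with $M=4m$, there is an $\MH(n_0,m)$ with
$n_0\equiv4w\pmod{4m}$ that contains a Hadamard matrix of order at least
$2^{3\max(K_1,K_2)+2}$. By Lemma~\ref{lem:contain}(2), it contains both
weighing matrices. Proposition~\ref{prop:prog} now shows that an
$\MH(n,m)$ exists for all sufficiently large $n\equiv4w\pmod{4m}$.
\end{proof}

\begin{remark}
(1) The constructions are explicit. For example, let $m=64$. We have
$283\cdot19=5377\equiv1\pmod{64}$, so that Lemma~\ref{lem:blocks}(2) gives
a $284$-block of order $5377$. Since $284\equiv28\pmod{64}$, we may apply
Lemma~\ref{lem:infl} to a Hadamard matrix of order~$28$. We obtain
$64$-modular Hadamard matrices of all orders $28+5376j$ with $j\ge0$.

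\medskip
(2) The number $N(m)$ in Theorem~\ref{thm:all} is effectively computable.
However, outside the range of Theorem~\ref{thm:poly} our bound is far from
polynomial, because of the size of the projective spaces in
Lemma~\ref{lem:local} and the use of Lemma~\ref{lem:contain}(2). We leave
it open whether $N(m)\le m^C$ is possible for all~$m$.

\medskip
(3) The restriction to large $n$ cannot simply be dropped. For $m=5$, the
admissible orders $6$ and $11$ do not occur \cite{LS}. For multiples
of~$4$, dropping it for infinitely many moduli is equivalent to proving
the Hadamard conjecture.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Asy}
{\it An asymptotic form of the Hadamard conjecture}, preprint,
arXiv:2612.12372.

\bibitem{BOS}
R. P. Brent, J. H. Osborn and W. D. Smith,
{\it Probabilistic lower bounds on maximal determinants of binary
matrices}, arXiv:1501.06235.

\bibitem{EKLO}
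R. Egan, I. Kotsireas, S. London and P. \'O Cath\'ain,
{\it Recent progress in the construction of Hadamard matrices}, preprint,
arXiv:2610.27175.

\bibitem{El}
S. Eliahou, {\it A $64$-modular Hadamard matrix of order $668$},
Australas. J. Combin. {\bf 93} (2025).

\bibitem{EK1}
S. Eliahou and M. Kervaire,
{\it Modular sequences and modular Hadamard matrices},
J. Combin. Des. {\bf 9} (2001), 187--214.

\bibitem{EK2}
S. Eliahou and M. Kervaire, {\it A survey on modular Hadamard matrices},
Discrete Math. {\bf 302} (2005), 85--106.

\bibitem{GS}
A. V. Geramita and J. Seberry,
{\it Orthogonal Designs: Quadratic Forms and Hadamard Matrices},
Marcel Dekker, New York, 1979.

\bibitem{Kh}
H. Kharaghani, {\it New class of weighing matrices},
Ars Combin. {\bf 19} (1985), 69--72.

\bibitem{KS}
C. Krattenthaler and C. Schneider,
{\it Evaluation of binomial double sums involving absolute values},
arXiv preprint, July 2016.

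\bibitem{Ku}
M. Kulhandjian,
{\it An explicit half-flip family of $32$-modular Hadamard matrices at
$L=3$ mod $8$: structural placement and mod-tower analysis}, preprint,
arXiv:2609.25543.

\bibitem{Kup}
V. Kuperberg,
{\it Hadamard matrices modulo $p$ and small modular Hadamard matrices},
J. Combin. Des. {\bf 24} (2016), 393--405.

\bibitem{LS}
M. H. Lee and F. Sz\"oll\H osi, {\it Hadamard matrices modulo $5$},
J. Combin. Des. {\bf 22} (2014), 171--178.

\bibitem{Li}
Yu. V. Linnik,
{\it On the least prime in an arithmetic progression. I. The basic
theorem}, Mat. Sbornik {\bf 15} (1944), 139--178.

\bibitem{MB}
O. Marrero and A. T. Butson,
{\it Modular Hadamard matrices and related designs},
J. Combin. Theory Ser.~A {\bf 15} (1973), 257--269; Part II,
Canad. J. Math. {\bf 24} (1972), 1100--1109.

\bibitem{Pa}
R. E. A. C. Paley, {\it On orthogonal matrices},
J. Math. Phys. {\bf 12} (1933), 311--320.

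\bibitem{Sc}
U. Scarpis, {\it Sui determinanti di valore massimo},
Rend. Ist. Lombardo Sci. Lett. {\bf 31} (1898), 1441--1446.

\bibitem{Se}
J. Seberry Wallis, {\it On the existence of Hadamard matrices},
J. Combin. Theory Ser.~A {\bf 21} (1976), 188--195.

\bibitem{SW}
J. Seberry Wallis and A. L. Whiteman,
{\it Some results on weighing matrices},
Bull. Austral. Math. Soc. {\bf 12} (1975), 433--447.

\bibitem{Ser}
J.-P. Serre, {\it A Course in Arithmetic}, Springer, New York, 1973.

\end{thebibliography}

\end{document}
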